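\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{url}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\crefname{claim}{Claim}{Claims}
\crefname{problem}{Problem}{Problems}

\allowdisplaybreaks
\newcommand{\defemph}[1]{\textbf{\emph{#1}}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\dist}{{\sf dist}}
\newcommand{\ov}{{\sf overlap}}
\newcommand{\err}{{\sf err}}
\newcommand{\tail}{{\sf tail}}
\newcommand{\bias}{{\sf bias}}
\newcommand{\ok}{{\sf ok}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator*{\avg}{avg}
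\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Ns}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}

\begin{document}

\title{Dense Subsets of the Hypercube Need Not Be \\ Almost Bi-Lipschitz Equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $A,B \seq \{0,1\}^n$, define the \emph{$L$-overlap} of $A$ and $B$ as the largest density of a subset of $A$ that has an $L$-bi-Lipschitz embedding into $B$. A random translation shows that the overlap is at least the product of the two densities. We show that in general this cannot be improved, however large the constant $L$ is. For all $L \geq 1$ and $\eps>0$ and all large $n$, the following hold.
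\begin{itemize}
\item For every set $A$ of density $1/2$ there is a set $B$ of density $1/2$ whose $L$-overlap with $A$ is at most $1/4+\eps$. The analogous sharp bound holds for all densities.
\item There is an explicit set $B$ of density $1/2$ into which no more than a $(1/2+\eps)$-fraction of $\{0,1\}^{n-1}$ can be embedded by an $L$-bi-Lipschitz map.
\item There are arbitrarily many sets of density $1/2$ whose pairwise $L$-overlaps are at most $1/4+\eps$.
\end{itemize}
This gives a negative answer to a question of Goldreich, who asked whether any two sets of the same constant density become bi-Lipschitz equivalent when a small fraction of their points is discarded.
\end{abstract}

\clearpage
{\small \tableofcontents}
\clearpage

\section{Introduction}\label{sec:intro}

How different can two dense subsets of the hypercube $\HC_n=\{0,1\}^n$ be as metric spaces? This question underlies the papers \cite{BCS,RS18,JS21,BS}. Write $\dist$ for the Hamming distance and $\mu(A)=|A|/2^n$ for the density of a set. A map $\phi \colon X \to \HC_n$, defined on a set $X \seq \HC_n$, is \defemph{$L$-bi-Lipschitz} if
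\[
 \dist(x,x')/L \leq \dist(\phi(x),\phi(x')) \leq L\cdot\dist(x,x') \qquad \text{for all } x,x' \in X.
\]
We measure the similarity of two sets by their \defemph{$L$-overlap},
\[
 \ov_L(A,B)=\max\{\mu(X) : X \seq A \text{ and there is an $L$-bi-Lipschitz map } X \to B\}.
\]

The subject comes from the complexity of sampling. Lovett and Viola~\cite{LV12} hoped to obtain circuit lower bounds by showing that every bijection from $\HC_{n-1}$ onto the Hamming ball of density $1/2$ stretches a typical edge by a large amount. Benjamini, Cohen and Shinkar~\cite{BCS} found instead that the two sets are $O(1)$-bi-Lipschitz equivalent. Later results point in the same direction. Building on Rao and Shinkar~\cite{RS18}, Johnston and Scott~\cite{JS21} showed that a random set of density $1/2$ is $O(1)$-bi-Lipschitz equivalent to $\HC_{n-1}$ with high probability. Boczkowski and Shinkar~\cite{BS} mapped $\HC_{n-1}$ bijectively onto an arbitrary set of density $1/2$ with average stretch $O(\sqrt n)$. They also obtained the bounds $O(1)$ and $O(\log n)$ for recursive majority and tribes, the two candidates for a hard set named in~\cite{BCS}.

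The known lower bounds are fragile. A set with an isolated point~\cite{BS}, or a union of two antipodal balls~\cite{BCS}, forces every bijection from $\HC_{n-1}$ to stretch \emph{some} edge badly. These arguments say nothing once a small fraction of the points may be discarded. In his comments on~\cite{BCS}, Goldreich~\cite{Gol} asked whether discarding a few points always suffices.

\begin{problem}[Goldreich]\label{prob:goldreich}
Let $A,B \seq \HC_n$ have the same constant density. Is there always a bi-Lipschitz bijection between almost all of $A$ and almost all of $B$? For density $1/2$: is there, for every $\eps>0$, a constant $L$ such that $\ov_L(A,B)\geq 1/2-\eps$ for all $n$ and all $A,B$?
\end{problem}

\paragraph{Remark}
As a concrete instance, Goldreich suggested keeping half of each set. In a note appended to~\cite{Gol}, Shinkar pointed out that this much is easy. For a uniformly random $z$ the set $A \cap (B+z)$ has expected density $\mu(A)\mu(B)$, and translations are isometries. Hence
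\begin{equation}\label{eq:trivial}
 \ov_1(A,B) \geq \mu(A)\mu(B) \qquad\text{for all } A,B \seq \HC_n.
\end{equation}
We know of no earlier example in which the overlap of two sets of density $1/2$ stays bounded away from $1/2$ for every constant $L$. The lower bound of~\cite{RS18} on maps from parity to majority concerns a different question, in which a set and its complement are constrained together. The results of Karamanlis and Kravaris~\cite{KK26} embed cubes of much smaller dimension into dense sets.

\subsection{The translation bound is optimal}

The answer to \cref{prob:goldreich} is negative. In fact, for any given set $A$ there is a set $B$ for which bounded distortion gains nothing over~\eqref{eq:trivial}.

\begin{theorem}\label{thm:main}
Let $L\geq1$, $\eps>0$, $\beta\in(0,1)$ and $d \in \mathbb N$, and let $n$ be sufficiently large. For any sets $A_1,\dots,A_d \seq \HC_n$ there is a set $B \seq \HC_n$ of size $\lfloor \beta 2^n\rfloor$ such that
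\[
 \ov_L(A_i,B) \leq \beta\,\mu(A_i)+\eps \qquad\text{for all } i\in[d].
\]
\end{theorem}

Applying the theorem repeatedly shows that no bounded list of model sets can represent all dense sets, even approximately.

\begin{corollary}
For all $L$, $\eps$ and $d$ and all large $n$, there are $d$ subsets of $\HC_n$ of density $1/2$ whose pairwise $L$-overlaps all lie in $[1/4,\,1/4+\eps]$.
\end{corollary}

\subsection{An explicit set that is far from the cube}

When $A$ is a subcube, as in \cite{LV12,BCS,BS}, the set $B$ can be written down.

\begin{theorem}\label{thm:explicit}
For every $L\geq 1$ and $\eps>0$ there are sets $B_n \seq \HC_n$ of density exactly $1/2$, with membership decidable in polynomial time, such that the following holds for all large $n$. If $X \seq \HC_{n-1}$ has an $L$-bi-Lipschitz embedding into $B_n$, then $|X| \leq (1/2+\eps)2^{n-1}$.
\end{theorem}

The papers \cite{BCS,BS} ask for a set of density $1/2$ that forces unbounded stretch on average. \cref{thm:explicit} supplies one if the average is taken over vertices, and each vertex is charged for the worst pair containing it. Define the \defemph{distortion of $\phi$ at $x$} as the maximum, over $x'\neq x$, of $\dist(\phi(x),\phi(x'))/\dist(x,x')$ and its reciprocal. The restriction of $\phi$ to the points of distortion at most $L$ is $L$-bi-Lipschitz. Letting $L\to\infty$ and $\eps\to0$ slowly, we get the following.

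\begin{corollary}\label{cor:pointwise}
There are sets $B_n \seq \HC_n$ of density $1/2$ such that every bijection $\HC_{n-1}\to B_n$ has distortion $\omega(1)$ at a $(1/2-o(1))$-fraction of the points.
\end{corollary}

\subsection{Proof overview}\label{sec:overview}

This subsection is informal. Think of $\phi$ as a differentiable map between $\ell_1$ spaces, so that the Lipschitz condition bounds the $\ell_1$ norm of every column of its derivative. Our set $B$ is defined by the majority of $T$ signs, where $T$ is a large constant. A map into $B$ must bias a typical sign by about $1/\sqrt T$.

The $t$-th sign is a square wave in the sum of a block of coordinates. The blocks are nested and the wavelengths decrease rapidly. To bias a sign, the map has to push the sum of the block by an amount that depends on its position in the wave. Every coordinate of the block affects this position, so every corresponding column of the derivative receives $\ell_1$ mass about $1/\sqrt T$.

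If the map could push the same coordinates every time, these $T$ contributions would cancel down to $O(1)$. To prevent this, the next block is selected from many sub-blocks by an \emph{address}, which is read at a finer scale than the current wave. A Lipschitz push cannot depend on the address, so it lands mostly outside the next block. The columns of the last block then collect $T$ disjointly supported contributions, of total mass about $\sqrt T$.

There are three difficulties. First, $\phi$ need not resemble the identity, so we have to find directions in the domain that move the block sums. Second, $\phi$ may try to correlate its derivative with the address. We therefore build the address in many small steps from disjoint blocks, few of which can be affected by any one column. Third, $\phi$ is undefined on a constant fraction of the cube.

The idea of defeating bi-Lipschitz maps by oscillations at many scales is due to Burago and Kleiner~\cite{BK98} and McMullen~\cite{McM98}. Their constructions live in a fixed dimension, and do not address exceptional sets whose measure is independent of $L$. The rule that updates our address is a discrete form of Eldan's stochastic localization~\cite{Eld13}.

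\subsection{Roadmap}

\cref{sec:prelim} collects standard tools. \cref{sec:construction} defines $B$ and derives both theorems from \cref{prop:main}. \cref{sec:directions} finds the directions, and \cref{sec:limit} turns derivatives along them into martingales. \cref{prop:main} is proved in \cref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

From now on $\HC_n=\{\pm1\}^n$. For a function $f$ with real or Hilbert space values, $\Lip(f)$ is its Lipschitz constant for the Hamming distance, and $\partial_j f(x)=\frac12(f(x^{j\to1})-f(x^{j\to-1}))$. We put $\|\nabla f\|^2=\sum_j\|\partial_jf\|_2^2=\sum_S|S|\,|\widehat f(S)|^2$. We use the following facts; see~\cite{OD14} for the first two.
\begin{itemize}
\item \emph{Poincar\'e inequality.} On a cube of dimension $d$, $\Var(f)\leq\|\nabla f\|^2\leq d\,\Lip(f)^2$.
\item \emph{Hypercontractivity.} If $x,x'$ are uniform and $\rho$-correlated, $0\leq\rho\leq1$, then $\E[f(x)f(x')]\leq\|f\|_{1+\rho}^2$ for real $f$.
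\item \emph{Extension}~\cite{McS34}. A Lipschitz function from a subset of a metric space to a closed interval extends to the whole space, with the same constant and values in the same interval.
\end{itemize}

\begin{lemma}\label{lem:div}
For real functions $V_j$ on a cube,
$\big\|\sum_j(x_jV_j-\partial_jV_j)\big\|_2^2\leq\sum_j\big(\|V_j\|_2^2+\|\nabla V_j\|^2\big)$.
\end{lemma}
\begin{proof}
The Fourier coefficient of the sum at $S$ is $\sum_{j\in S}\widehat{V_j}(S\setminus\{j\})$. Its square is at most $|S|\sum_{j\in S}\widehat{V_j}(S\setminus\{j\})^2$. Sum over $S$.
\end{proof}

Given $I\seq[n]$ and $1\leq s\leq n^{1/4}$, let $x'$ be obtained from $x$ by resampling each coordinate in $I$ independently with probability $s^2/n$. Define $\Ns_sf(x)=\E f(x')$. This operator multiplies $\widehat f(S)$ by $\rho^{|S\cap I|}$, where $\rho=1-s^2/n$.

\begin{lemma}\label{lem:smooth}
Let $f\colon\HC_n\to\R$.
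\begin{enumerate}
\item[(a)] $\|f-\Ns_sf\|_2^2\leq \E(f(x)-f(x'))^2\leq 2s^2\Lip(f)^2$.
\item[(b)] If $s$ runs over a sequence with consecutive ratios at least $2$, then $\sum_s s^{-2}\|f-\Ns_sf\|_2^2\leq3\Lip(f)^2$.
\item[(c)] $\sum_{j\in I}(\Ns_s\partial_jf(x))^2\leq n\|f\|_\infty^2/s^2$ for every $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $1-\rho^d\leq\min(1,ds^2/n)$ and $\sum_s s^{-2}\min(1,ds^2/n)^2\leq 3d/n$. Together with $\|\nabla f\|^2\leq n\Lip(f)^2$, this gives (a) and (b). Given $x$, the variables $(x'_j-\rho x_j)/\sqrt{1-\rho^2}$, $j\in I$, are orthonormal. Their inner products with $f(x')$ are $\sqrt{1-\rho^2}\,\Ns_s\partial_jf(x)$, so (c) follows from Bessel's inequality.
\end{proof}

\begin{lemma}\label{lem:mart}
Let $(U_k)$ be a finite sequence adapted to a filtration $(\F_k)$, with $|U_k|\leq1/(2\lambda)$. With probability at least $1-\eta$,
\[
 \Big|\sum_k\big(U_k-\E[U_k\mid\F_{k-1}]\big)\Big|\leq\lambda\sum_kU_k^2+\lambda^{-1}\ln(2/\eta).
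\]
\end{lemma}
\begin{proof}
For $|z|\leq1/2$ we have $e^{z-z^2}\leq1+z$. Hence $\exp\sum_k(\lambda U_k-\lambda^2U_k^2-\lambda\E[U_k\mid\F_{k-1}])$ has expectation at most $1$. Apply Markov's inequality, and repeat with $-U_k$.
\end{proof}

\section{The construction}\label{sec:construction}

The construction has parameters $T,m_1,\dots,m_T,u\in\mathbb N$, which do not depend on $n$. The numbers $m_t$ are odd. Put
\[
 q=u^{15},\qquad \delta=u^{-7},\qquad M=u^9 .
\]

\paragraph{The tree.}
Let $\TT_t=[m_1]\times\dots\times[m_t]$ and $N_t=|\TT_t|$. We view $\TT_t$ as level $t$ of a tree, whose leaves are the elements of $\TT_T$. The ancestor of a leaf $\ell$ at level $t$ is denoted $\ell|t$. When a node $v$ is understood, $\avg_c$ is the average over its children.

The leaves receive disjoint blocks of coordinates, whose common size is the largest odd integer not exceeding $n/(2N_T)$. The block of a node is the union of the blocks of the leaves below it. At level $t$ its size $n_t$ is odd, and $n_t\geq n/(3N_t)$ for large $n$. Let $S_v(y)$ be half the sum of the $y_i$ over the block of $v$.

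\paragraph{Steps and scales.}
There are $k^*=T(q+1)$ steps, grouped into $T$ phases. Phase $t$ begins with the \emph{sign step} $k_t=(t-1)(q+1)+1$, which is followed by $q$ \emph{address steps}. Let $\Lambda=\lceil\log_2 n\rceil$. An integer $b$ is \emph{admissible} if $b\geq k^*+2$ and $\Lambda^b\leq n^{1/4}$. Given such a $b$, set
\[
 r_k=\Lambda^{b-k}\qquad(0\leq k\leq k^*+1).
\]
Each address step $k$ receives a block of $r_k^2$ coordinates, disjoint from all other blocks. Let $G_k(y)$ be half the sum of the $y_i$ over this block. Put $h_k=h(G_k/r_k)$, where $h(z)=z/(1+z^2)$.

\paragraph{The address.}
We define probability measures $\pi_k$ on the leaves. The measure $\pi_0$ is uniform, and $\pi_k=\pi_{k-1}$ at a sign step. At an address step of phase $t$,
\begin{equation}\label{eq:update}
 \pi_k(\ell)=\pi_{k-1}(\ell)\Big(1+\delta h_k\,\frac{\ell_t-\bar\ell_t}{m_t}\Big),
 \qquad\text{where }\bar\ell_t=\sum_{\ell}\pi_{k-1}(\ell)\,\ell_t.
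\end{equation}
Thus $\pi_k$ is a product measure, and phase $t$ changes only its $t$-th factor. For a node $v$, let $\pi_k(v)$ be the mass of the leaves below $v$. Let $v_t\in\TT_{t-1}$ be the lexicographically first node that maximizes $\pi_{k_t}(v)$.

\paragraph{The set.}
For $v\in\TT_{t-1}$ let $\Theta_v=S_v/r_{k_t} \bmod 2$. With $\sigma(z)=(-1)^{\lfloor z\rfloor}$, define
\[
 \sigma_t=\sigma(\Theta_{v_t}),\qquad
 B(a)=\Big\{y\in\HC_n:\sum_{t=1}^T\sigma_t(y)\geq a\sqrt T\Big\}.
\]
Let $\tail_T(a)$ be the probability that a sum of $T$ independent uniform signs is at least $a\sqrt T$. Then
\begin{equation}\label{eq:density}
 \mu(B(a))\to\tail_T(a)\qquad\text{as }n\to\infty.
\end{equation}
To see this, fix the address blocks, which fixes $v_1,\dots,v_T$. Let $(j_1,\dots,j_T)$ be a nonzero integer vector, with last nonzero entry $j_t$. The linear form $\sum_ij_iS_{v_i}/r_{k_i}$ has coefficient $(j_t+o(1))/(2r_{k_t})$ on each of the $n_{t-1}\gg r_{k_t}^2$ coordinates in the block of $v_t$. Hence all nontrivial Fourier coefficients of the law of $(\Theta_{v_1},\dots,\Theta_{v_T})$ tend to zero. This law therefore tends to the uniform one, which proves~\eqref{eq:density}.

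\medskip
The scales must be chosen so that $A$ has no structure between them. Define
\[
 \err_A(r)=\min\{\|\one_A-\psi\|_2^2:\ \psi\colon\HC_n\to\R,\ \Lip(\psi)\leq1/r\}.
\]
This is a nondecreasing function of $r$ with values in $[0,1]$. Both theorems follow from the next statement.

\begin{proposition}\label{prop:main}
Let $L\geq1$ and $0<\eta<1/2$. For every sufficiently large $T$ there are $m_1,\dots,m_T,u$ with the following property. Fix $a\in\R$. Suppose that for infinitely many $n$ we are given an admissible $b$, sets $X\seq A\seq\HC_n$, and an $L$-bi-Lipschitz map $\phi\colon X\to B(a)$, and that
\begin{equation}\label{eq:quiet}
 \err_A(r_0)-\err_A(r_{k^*+1})\to0 .
\end{equation}
Then $\mu(X)\leq\mu(A)\cdot\tail_T(a-4\eta)+C_0\eta+o(1)$, where $C_0$ is an absolute constant.
\end{proposition}

\begin{proof}[Proof of \cref{thm:main}]
Let $a$ be the point where the upper tail of the standard Gaussian equals $\beta$. Take $T$ large enough for the proposition, and so that $\tail_T(a)$ and $\tail_T(a-4\eta)$ are both $\beta\pm O(\eta)$.

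Consider the admissible values $b\equiv1\pmod{k^*+1}$. Their number tends to infinity with $n$, and their intervals $[r_{k^*+1},r_0]$ have disjoint interiors. Since $\sum_i\err_{A_i}$ is monotone and at most $d$, one of these values satisfies~\eqref{eq:quiet} for all the $A_i$ at once, at a rate independent of the sets. The proposition then gives $\ov_L(A_i,B(a))\leq\beta\mu(A_i)+O(\eta)$ for all large $n$.

By~\eqref{eq:density}, we can reach size $\lfloor\beta2^n\rfloor$ by adding or removing a set of density $O(\eta)$. This raises each overlap by at most $O(\eta)$. Take $\eta$ to be a small multiple of $\eps$.
\end{proof}

\begin{proof}[Proof of \cref{thm:explicit}]
Take $T$ large and odd, $b=k^*+2$ and $B_n=B(0)$. Membership is decided by computing the block sums and performing a constant number of rational operations. Negating all leaf blocks preserves the nodes $v_t$. It flips every $\sigma_t$, because $S_v$ is half an odd integer. Hence $\mu(B_n)=1/2$.

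Identify $\HC_{n-1}$ with $A=\{x:x_n=1\}$. For $r\geq1$ we have $(1-1/r)^2/4\leq\err_A(r)\leq1/4$, so~\eqref{eq:quiet} holds. The proposition gives $\ov_L(A,B_n)\leq1/4+O(\eta)$ for large $n$.
\end{proof}

In the rest of the paper, $C$ denotes a quantity that may depend on $L,\eta,T,m_1,\dots,m_T$, but not on $u$, $n$ or $\phi$. Its value may change from line to line.

\section{Directions that move the block sums}\label{sec:directions}

In this section $\phi\colon X\to\HC_n$ is any $L$-Lipschitz injection, and $O(\cdot)$ hides absolute constants. Our goal is to find directions in the domain along which the block sums of $\phi(x)$ increase.

We first extend the block sums to the whole cube, using the standard factorization of the inclusion $\ell_1\to\ell_2$ through $L_\infty$. Fix a level $t$. For $\theta\in\{\pm1\}^{\TT_t}$ the function $\sum_v\theta_vS_v\circ\phi$ is $L$-Lipschitz on $X$, because the blocks are disjoint. Extend it to an $L$-Lipschitz function $f_\theta$ on $\HC_n$, and put $F_v=\E_\theta[\theta_vf_\theta]$. Then $F_v=S_v\circ\phi$ on $X$, and Bessel's inequality gives
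\begin{equation}\label{eq:l2ext}
 \sum_{v\in\TT_t}(F_v(x)-F_v(x'))^2\leq L^2\dist(x,x')^2\qquad\text{for all }x,x'\in\HC_n .
\end{equation}

Given $I\seq[n]$, a \emph{fiber} is a subcube obtained by fixing the coordinates outside $I$. A \emph{field} is a map $\HC_n\to\R^I$ that is constant on fibers. Suppose that we have a field $p_c$ for every node $c$ other than the root. For $c\in\TT_t$ and $v\in\TT_{t-1}$ define
\[
 D_cf=\sum_{j\in I}p_c(j)\,\partial_jf,\qquad w_c=\|p_c\|_1,\qquad
 \gamma_c=\min\big(1,(2-w_c/\sqrt{m_t})_+\big),
\]
\[
 W_v^s=\avg_c\ \gamma_c\,\Ns_sD_cF_c .
\]
Thus $W_v^s$ is the average rate, measured at scale $s$, at which the field of a child of $v$ moves the sum of that child. The factor $\gamma_c$ discards children whose fields are very long.

\begin{lemma}\label{lem:fields}
There is an absolute constant $\kappa>0$, and for all $L,\eta$ there is $K=K(L,\eta)\geq1$, such that the following holds for every $T$. Suppose that each $m_t$ is large enough in terms of $L,\eta,T,N_{t-1}$, and that $n$ is large. Then for every $\phi$ there are a set $I$ and fields $p_c$ with these properties.
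\begin{enumerate}
\item[(i)] $p_c$ is the average of $p_\ell$ over the leaves $\ell$ below $c$, and $N_T^{-1}\sum_{\ell\in\TT_T}w_\ell\leq K$ everywhere.
\item[(ii)] $|p_c(j)|\leq C/n$, and $\|p_c(x)-p_c(x')\|_1\leq C\,\dist(x,x')/\sqrt n$.
\item[(iii)] $\E|W_v^s-W_v^{s'}|\leq\eta/(TN_{t-1})$ for all $v\in\TT_{t-1}$ and $1\leq s,s'\leq n^{1/4}$.
\item[(iv)] For $1\leq s\leq n^{1/4}$ and uniformly random $x\in\HC_n$, $t\in[T]$ and $v\in\TT_{t-1}$,
\[\Pr[x\in X\text{ and }W_v^s(x)<\kappa]\leq\eta.\]
\end{enumerate}
\end{lemma}

It is important that $K$ and $\kappa$ do not depend on $T$. We obtain the fields from a linear approximation of $\phi$ on random fibers.

Let $J$ be a large integer. Choose $\tau$ uniformly from $\{2^{-1},\dots,2^{-J}\}$, and include each coordinate in $I$ independently with probability $\tau$. Write $\E_I$ for the average over the fiber of $x$, and put $\alpha=\E_I\one_X$.

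Consider the Hilbert space of real functions on the non-root nodes, with norm $|f|^2=T^{-1}\sum_cf(c)^2$. By~\eqref{eq:l2ext}, $F=(F_c)$ is an $L$-Lipschitz map into this space. For $z\in\R^{\TT_T}$ let $\iota z(c)$ be the sum of $z$ over the leaves below $c$, and let $\mathcal K=\{\iota z:\|z\|_1\leq K/2\}$. For $j\in I$ put $\widehat F(j)=\E_I[x_jF]$, and let $z_j$ be the point of $\mathcal K$ nearest to $\widehat F(j)$. Finally, define
\[
 g=F-\E_IF,\qquad g'=\sum_{j\in I}x_jz_j,\qquad p_c(j)=\frac{N_t}{\tau n}\,z_j(c)\quad(c\in\TT_t).
\]
The first claim below says that $g'$ approximates $g$. The second says that $g$ is not small.

\begin{claim}\label{claim:linear}
If $J$ and $K$ are large enough in terms of $L$ and $\eta$, then
\[\E\big[\one\{\alpha\geq\eta,\ |I|\leq2\tau n\}\cdot|g-g'|^2/(\tau n)\big]\leq\eta.\]
\end{claim}

\begin{claim}\label{claim:fluct}
There is an absolute constant $c_0>0$ such that for each $\tau$, each $v\in\TT_{t-1}$ and all large $n$,
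\[\Pr_{I,x}\Big[x\in X\text{ and }\avg_c\,\min(1,g(c)^2/n_t)\leq c_0\tau\Big]\leq e^{-c_0\tau m_t}.\]
\end{claim}

\begin{proof}[Proof of \cref{lem:fields}]
It is enough to prove (iv) with $O(\eta)$ in place of $\eta$. The event $|I|>2\tau n$ has probability $o(1)$, and we discard it.

Item (i) and the first half of (ii) follow from $z_j\in\mathcal K$. The projection onto the convex set $\mathcal K$ is a contraction, so Bessel's inequality gives $\sum_j|z_j(x)-z_j(x')|^2\leq L^2\dist(x,x')^2$. The second half of (ii) follows by Cauchy--Schwarz.

Fix $v\in\TT_{t-1}$, write $m=m_t$, and define
\[
 U_v=\avg_c\ \gamma_c\,g(c)\,\langle p_c,x\rangle=\frac{N_t}{\tau n}\avg_c\ \gamma_c\,g(c)\,g'(c).
\]
We show that $W_v^s$ is close to $U_v$. On a fiber, apply \cref{lem:div} to $V_j=\sum_c\gamma_cp_c(j)\,\Ns_sg(c)$, where $c$ runs over the children of $v$. These functions have mean zero. We also have $\sum_c|p_c(j)|\leq KN_t/(2\tau n)$ and $\gamma_cw_c\leq2\sqrt m$, and $\sum_c\|\nabla F_c\|^2\leq L^2|I|$ on the fiber. By the Poincar\'e and Cauchy--Schwarz inequalities,
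\begin{align*}
 \E_I\Big(\sum_c\gamma_c\big(\langle p_c,x\rangle\,\Ns_sg(c)-D_c\Ns_sF_c\big)\Big)^2
 &\leq2\sum_j\Big(\sum_c|p_c(j)|\Big)\Big(\sum_c\gamma_c|p_c(j)|\,\|\nabla F_c\|^2\Big)\\
 &\leq4KL^2N_t\sqrt m .
\end{align*}
Moreover, $\|g(c)-\Ns_sg(c)\|_2\leq2Ls$, $\|\langle p_c,x\rangle\|_2\leq C/\sqrt n$ and $D_c\Ns_s=(1-s^2/n)\Ns_sD_c$. Dividing the sum over $c$ by $m$, we obtain
\begin{equation}\label{eq:trace}
 \E|W_v^s-U_v|\leq\big(4KL^2N_{t-1}/\sqrt m\big)^{1/2}+o(1)\leq\frac{\eta}{2TN_{t-1}}
\end{equation}
when $m$ is large. This proves (iii).

For (iv), the inequality $2gg'\geq g^2-(g-g')^2$ gives
\[
 2U_v\geq\frac{N_t}{\tau n}\avg_c\ \gamma_c\,g(c)^2-\frac{N_t}{\tau n}\avg_c\,(g(c)-g'(c))^2 .
\]
By (i), the fraction of children with $\gamma_c<1$ is at most $KN_{t-1}/\sqrt m$. This is at most $c_0\tau/2$ when $m$ is large. So by \cref{claim:fluct} and the bound $n_t\geq n/(3N_t)$, the first term is at least $c_0/6$ on $X$, outside an event of probability $\eta$.

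The average of the second term over $t$ and $v$ is exactly $|g-g'|^2/(\tau n)$. Since $\Pr[x\in X,\ \alpha<\eta]\leq\eta$, \cref{claim:linear} shows that this term is at most $c_0/12$ on $X$, outside an event of probability $O(\eta)$. Hence $\Pr[x\in X,\ U_v<c_0/24]=O(\eta)$. Fix $\tau$ and $I$, with $|I|\leq2\tau n$, for which this bound holds. Then (iv) follows from~\eqref{eq:trace} with $\kappa=c_0/48$.
\end{proof}

It remains to prove the two claims.

\begin{proof}[Proof of \cref{claim:linear}]
All norms and Fourier expansions refer to the fiber, unless stated otherwise. Let $g^{\geq2}$ be the part of $g$ of degree at least $2$. Let $\mathsf w$ be the Fourier weight of $\one_X$ on degrees $1$ and $2$. For a set $S$ of size $d\geq1$, summing over the $J$ values of $\tau$ gives
\begin{align*}
 \sum_\tau\tau^{-1}\Pr[|S\cap I|\geq2]&\leq\sum_\tau\min(\tau^{-1},\tau d^2)=O(d),\\
 \sum_\tau\Pr[|S\cap I|\in\{1,2\}]&\leq\sum_\tau4(\tau d+\tau^2d^2)e^{-\tau d}=O(1).
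\end{align*}
Applying these bounds to the Fourier expansions of $F$ and $\one_X$ on the whole cube, we get
\begin{equation}\label{eq:quietmacro}
 \E\big[\|g^{\geq2}\|_2^2/(\tau n)\big]=O(L^2/J),\qquad\E[\mathsf w]=O(1/J).
\end{equation}

Fix a fiber with $\alpha\geq\eta$. On $X$ put $\mathbf S=(S_\ell\circ\phi)_{\ell\in\TT_T}$, and let $\bar{\mathbf S}$ be its mean over the points of $X$ in the fiber. Define
\[
 z_j^*=\alpha^{-1}\E_I[x_j\one_X(\mathbf S-\bar{\mathbf S})]\in\R^{\TT_T}.
\]
We show that these vectors are short in $\ell_1$, and that $\iota z_j^*$ is close to $\widehat F(j)$.

Let $\theta_j$ be the sign vector of $z_j^*$, and let $V_j$ be an $L$-Lipschitz extension of $\langle\theta_j,\mathbf S-\bar{\mathbf S}\rangle$ to the fiber. Since $\E_I[\one_XV_j]=0$, we have $(\E_IV_j)^2\leq\Var(V_j)/\alpha$, and so $\|V_j\|_2^2\leq2L^2|I|/\alpha$. By \cref{lem:div},
\[
 \alpha\sum_j\|z_j^*\|_1=\E_I\Big[\one_X\sum_jx_jV_j\Big]\leq L|I|+\sqrt{3L^2|I|^2/\alpha}\leq3L|I|/\sqrt\alpha .
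\]
Hence $\iota z_j^*\in\mathcal K$ for all but $6L\eta^{-3/2}|I|/K$ indices $j$. For the remaining indices we use $|\widehat F(j)-z_j|\leq|\widehat F(j)|\leq L$.

Next put $f=\one_X-\alpha$ and $\bar g=\alpha^{-1}\E_I[\one_Xg]$, so that $|\bar g|^2\leq\|g\|_2^2/\alpha$. On $X$ we have $\iota(\mathbf S-\bar{\mathbf S})=g-\bar g$. Therefore
\[
 \alpha\big(\iota z_j^*-\widehat F(j)\big)=\sum_{i\neq j}\widehat f(\{i,j\})\widehat F(i)+\E_I[x_jfg^{\geq2}]-\widehat f(\{j\})\,\bar g .
\]
The squared norms of the three terms, summed over $j$, are at most $2\mathsf w\|g\|_2^2$, $\|g^{\geq2}\|_2^2$ and $\mathsf w\|g\|_2^2/\alpha$. Also $\|g\|_2^2\leq L^2|I|$.

Finally, $\|g-g'\|_2^2=\|g^{\geq2}\|_2^2+\sum_j|\widehat F(j)-z_j|^2$. By the bounds above and~\eqref{eq:quietmacro}, the expectation in the claim is $O(L^2\eta^{-3}/J+L^3\eta^{-3/2}/K)$.
\end{proof}

\begin{proof}[Proof of \cref{claim:fluct}]
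For a child $c$ of $v$ and $\omega_c\in[0,2\pi]$, let $k_c(y)=1+\cos(S_c(y)/\sqrt{n_t}+\omega_c)$. The variable $S_c/\sqrt{n_t}$ is asymptotically Gaussian with variance $1/4$. So there is an absolute constant $c_1>0$ such that $\|k_c\|_1\leq e^{-c_1}\|k_c\|_2$ for all $\omega_c$ and all large $n$. H\"older's inequality then gives $\|k_c\|_{2-\tau}^2\leq e^{-c_1\tau}\|k_c\|_2^2$.

Let $f=\one_X\prod_ck_c\circ\phi$. Since $\phi$ is injective and the blocks are disjoint, $\|f\|_{2-\tau}\leq\prod_c\|k_c\|_{2-\tau}$. Obtain $x'$ from $x$ by resampling all the coordinates in $I$. As $I$ is random, $x$ and $x'$ are $(1-\tau)$-correlated. Apply hypercontractivity to $f$, and average over independent uniform $\omega_c$. The average of $\|k_c\|_2^2$ is $3/2$, and we get
\[
 \E\Big[\one_X(x)\one_X(x')\prod_c\frac{2+\cos\Delta_c}{3}\Big]\leq e^{-c_1\tau m_t},
 \qquad\text{where }\Delta_c=\frac{F_c(x)-F_c(x')}{\sqrt{n_t}}.
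\]
Note that $(2+\cos\Delta)/3\geq\exp(-2\min(1,\Delta^2))$. If both $x$ and $x'$ lie in the event of the claim, then $\sum_c\min(1,\Delta_c^2)\leq4c_0\tau m_t$. So this happens with probability at most $e^{(8c_0-c_1)\tau m_t}$. Given $I$ and the fiber, $x$ and $x'$ are independent and identically distributed, so this probability is at least the square of the one in the claim. Take $c_0=c_1/10$.
\end{proof}

\section{The limiting process}\label{sec:limit}

We return to the setting of \cref{prop:main}. We may assume that $X\neq\emptyset$, and we may pass to subsequences of $n$. Take $K$, $m_1,\dots,m_T$, $I$ and the fields from \cref{lem:fields}, applied with $\eta^4$ in place of $\eta$. In this section all parameters are fixed and $n\to\infty$. The symbols $O(\cdot)$ and $o(\cdot)$ may depend on all the parameters, including $u$.

\subsection{Definition of the process}

Let $D=D_\ell$ for a leaf $\ell$. We have $|Df|\leq w_\ell\Lip(f)\leq C\Lip(f)$, and
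\begin{align}
 &|\Ns_sDf|\leq C\|f\|_\infty/s,\qquad\Lip(\Ns_sDf)\leq C\Lip(f)/s,\label{eq:bern}\\
 &|D(fg)-fDg-gDf|\leq C\Lip(f)\Lip(g),\label{eq:product}\\
 &|D\varphi(f)-\varphi'(f)Df|\leq C\|\varphi''\|_\infty\Lip(f)^2,\label{eq:chain}\\
 &|\E[fDg]+\E[gDf]|\leq C\|fg\|_2/\sqrt n+C\Lip(f)\Lip(g).\label{eq:parts}
\end{align}
The first bound in~\eqref{eq:bern} follows from \cref{lem:smooth}(c) and $\|p_\ell\|_2\leq C/\sqrt n$. For the second, apply the first to each $\partial_if$ with the field held fixed. By \cref{lem:fields}(ii), the variation of the field adds only $C\Lip(f)/\sqrt n$. The bounds~\eqref{eq:product} and~\eqref{eq:chain} hold edge by edge. For~\eqref{eq:parts}, combine~\eqref{eq:product} with $\E[D(fg)]=\E[fg\,\langle p_\ell,x\rangle]$.

Let $\Phi$ be the following finite family of $L$-Lipschitz functions on $\HC_n$:
\begin{itemize}
\item the functions $F_v$, for all nodes $v$;
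\item an extension $F_\theta$ of $\sum_\ell\theta_\ell S_\ell\circ\phi$, for each $\theta\in\{0,\pm1\}^{\TT_T}$;
\item an extension $\tilde G_\vartheta$ of $\sum_k\vartheta_kG_k\circ\phi$, for each $\{0,\pm1\}$-valued vector $\vartheta$ indexed by the address steps. For the unit vector $\vartheta=e_k$ we write $\tilde G_k$.
\end{itemize}
These functions depend linearly on $\theta$ and $\vartheta$ on $X$, but not necessarily elsewhere.

Let $d_X(x)$ be the distance from $x$ to $X$. We choose $\lambda\to\infty$ and scales $s_k$, for $0\leq k\leq k^*$, such that $\lambda r_{k+1}\leq s_k\leq r_k/\lambda$ and
\begin{equation}\label{eq:scales}
 \|f-\Ns_{s_k}f\|_2=o(s_k)\quad\text{for all }f\in\Phi,\qquad\Pr[s_k/\lambda<d_X\leq\lambda s_k]=o(1).
\end{equation}
To do so, let $\lambda$ be the largest integer with $\lambda^{3\lambda+1}\leq\Lambda$, and consider the candidates $r_{k+1}\lambda^{3i}$ for $1\leq i\leq\lambda$. The events in~\eqref{eq:scales} are disjoint for different candidates. By this and \cref{lem:smooth}(b), one of the candidates works.

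The \emph{variables of step $k$} are the following functions of $x$, where $\ell$ ranges over the leaves and $f$ over $\Phi$.
\begin{itemize}
\item For every $0\leq k\leq k^*$: $\ \chi_k=(1-d_X/s_k)_+$ and $Z_k(\ell,f)=\Ns_{s_k}D_\ell f$.
\item For an address step: $\ h_k=h(\tilde G_k/r_k)$ and $Z_k'(\ell,f)=\Ns_{Mr_k}D_\ell f$.
\item For the sign step $k_t$: $\ \Theta_v=F_v/r_{k_t}\bmod2$, for all $v\in\TT_{t-1}$.
\item For $k=0$: the lengths $w_c$, and a function $\psi\colon\HC_n\to[0,1]$ that attains $\err_A(r_0)$.
\end{itemize}
Each variable of step $k$ takes values in a fixed compact interval or circle, and is $O(1/s_k)$-Lipschitz by~\eqref{eq:bern}. All the $Z_k$ and $Z_k'$ are bounded by $C$.

Each variable also has a version on the target cube. For $h_k$ and $\Theta_v$ we use the functions of \cref{sec:construction}. Any other variable is composed with $\phi^{-1}$ and extended from $\phi(X)$, which multiplies its Lipschitz constant by at most $L$. This is the only use of the bound on $\phi^{-1}$. For $x\in X$, each variable takes the same value at $x$ as its target version takes at $\phi(x)$.

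Pass to a subsequence along which two laws converge weakly. The first is the joint law of all the variables together with $\one_A$ and $\one_X$, for uniform $x$. Call its limit $\PP$, and regard $A$ and $X$ as events. The second is the joint law of the target versions, for uniform $y$. Call its limit $\QQ$. Let $\F_k$ be the $\sigma$-algebra generated by the variables of steps $0,\dots,k$. Since $\phi$ is injective,
\begin{equation}\label{eq:domination}
 \PP[X\cap\mathcal E]\leq\QQ[\mathcal E]\qquad\text{for every }\mathcal E\in\F_{k^*}.
\end{equation}

We define $\pi_k$, $v_t$, $\sigma_t$ and $\gamma_c$ from the variables by the same formulas as before. For a non-root node $c$, let $Z_k(c,f)$ be the average of $Z_k(\ell,f)$ over the leaves below $c$. Put $W_{k,v}=\avg_c\gamma_cZ_k(c,F_c)$, which is the limit of $W_v^{s_k}$.

\subsection{Properties of the process}

The address behaves well under $\QQ$, and the derivatives behave well under $\PP$. In both lemmas below, $Z_k$ and $Z'_k$ stand for $Z_k(\ell,f)$ and $Z'_k(\ell,f)$, with $\ell$ and $f$ arbitrary. Sums that involve $h_k$ or $Z'_k$ run over the address steps.

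\begin{lemma}\label{lem:Q}
Under $\QQ$ the following hold.
\begin{enumerate}
\item[(a)] At an address step, $h_k$ is independent of $\F_{k-1}$, and is distributed as $h(\mathcal N(0,1/4))$. At a sign step $k$, each $\Theta_v$ is uniform and independent of $\F_{k-1}$.
\item[(b)] At an address step, $\big|\E_\QQ[h_k(Z_k'-Z_{k-1})\mid\F_{k-1}]\big|\leq C/M$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:P}
Under $\PP$ the following hold.
\begin{enumerate}
\item[(a)] $(Z_k)$ is a martingale, $|Z_k|\leq Lw_\ell$, and $\sum_k\E_\PP[(Z_k'-Z_{k-1})^2+(Z_k-Z_k')^2]\leq C$.
\item[(b)] $\chi_k\in\{0,1\}$ and $\one_X\leq\chi_k\leq\chi_{k-1}$. If a fixed combination $\sum_ic_if_i$ of members of $\Phi$ vanishes on $X$ for all $n$, then $\chi_k\sum_ic_iZ_k(\ell,f_i)=0$.
\item[(c)] For $k=k_t$ and $v\in\TT_{t-1}$, $\ \E_\PP[\sigma(\Theta_v)Z_k(\ell,F_v)\mid\F_{k-1}]=0$.
\item[(d)] $\sum_k\E_\PP\big[\chi_{k-1}\,\big|\E_\PP[h_k(Z_k-Z_k')\mid\F_{k-1}]\big|\big]\leq Cu^6$.
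\item[(e)] $\E_\PP[\one_A\mid\F_{k^*}]=\psi$.
\end{enumerate}
\end{lemma}

In the proofs, $H$ denotes a fixed Lipschitz function of the variables of steps $0,\dots,k-1$, with $|H|\leq1$. On either cube it is $O(1/s_{k-1})$-Lipschitz, and $s_{k-1}\gg r_k$. Every $\F_{k-1}$-measurable function bounded by $1$ is an $L^1$-limit of such functions, so it suffices to test against them.

\begin{proof}[Proof of \cref{lem:Q}]
Consider an address step. By the Poincar\'e inequality, resampling its block of $r_k^2$ coordinates changes $H$ and $Z_{k-1}$ by $o(1)$ in $L^2$. With the central limit theorem, this gives the first part of (a). Now fix all coordinates outside the block. Then $h_k$ has mean zero, and $Z_k'$ has standard deviation at most $r_k\Lip(Z_k')\leq C/M$. Hence $|\E[Hh_k(Z_k'-Z_{k-1})]|\leq(C/M)\E|H|+o(1)$, which gives (b).

At a sign step, resample $\lfloor r_ks_{k-1}\rfloor$ coordinates in the block of $v$. This changes $H$ by $o(1)$ in $L^2$. Since $r_ks_{k-1}\gg r_k^2$, it makes $\Theta_v$ asymptotically uniform.
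\end{proof}

\begin{proof}[Proof of \cref{lem:P}]
Write $D=D_\ell$. We use throughout that $D\Ns_sf=\Ns_sDf+o(1)$ uniformly, for $f\in\Phi$.

\smallskip
(a) Let $g=\Ns_{s_k}f-\Ns_{s_{k-1}}f$. By~\eqref{eq:scales}, $\|g\|_2=o(s_{k-1})$, so~\eqref{eq:parts} gives $\E[HDg]=o(1)$. This is the martingale property. The bound on $|Z_k|$ holds for every $n$. Finally, $Z_{k-1}$, $Z_k'$ and $Z_k$ are the images of $Df$ under operators $\Ns_s$ with decreasing $s$. The Fourier multipliers increase within $[0,1]$, so the sum of the squared differences is at most $\|Df\|_2^2\leq C$.

\smallskip
(b) The inequalities hold for every $n$, and $\chi_k\in\{0,1\}$ follows from~\eqref{eq:scales}. Let $f=\sum_ic_if_i$, so that $|f|=O(d_X)$. Let $f'$ be the truncation of $f$ at a level $O(s_k/\lambda)$, chosen so that $f''=f-f'$ vanishes wherever $d_X\leq s_k/\lambda+1$.

By~\eqref{eq:bern}, $\Ns_{s_k}Df'=O(1/\lambda)$. The function $Df''$ is bounded, and it vanishes where $d_X\leq s_k/\lambda$. So, with $x'$ as in the definition of $\Ns_{s_k}$,
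\[
 \E\big[\chi_k|\Ns_{s_k}Df''|\big]=O\big(\Pr[d_X(x)\leq s_k,\ d_X(x')>s_k/\lambda]\big).
\]
On this event, either $s_k/\lambda<d_X(x')\leq\lambda s_k$ or $d_X(x')-d_X(x)\geq(\lambda-1)s_k$. Both have probability $o(1)$, by~\eqref{eq:scales} and \cref{lem:smooth}(a).

\smallskip
(c) Let $\varphi$ be smooth and $2$-periodic, and put $g=r_k\,\varphi(\Ns_{s_k}F_v/r_k)$. Then $\Lip(g)=O(1)$ and $|g|=O(r_k)=o(s_{k-1})$, so $\E[HDg]=o(1)$ by~\eqref{eq:parts}. We also have $\|F_v-\Ns_{s_k}F_v\|_2=o(r_k)$. By~\eqref{eq:chain}, in the limit $\E_\PP[H\varphi'(\Theta_v)Z_k(\ell,F_v)]=0$.

Thus the signed measure $\E_\PP[HZ_k(\ell,F_v);\,\Theta_v\in\cdot\,]$ on the circle annihilates all derivatives. It is therefore a multiple of Lebesgue measure, and it annihilates $\sigma$.

\smallskip
(d) We first show that a single direction affects few address blocks:
\begin{equation}\label{eq:few}
 \sum_k\E_\PP\big[\chi_{k-1}|Z_k(\ell,\tilde G_k)|\big]\leq C .
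\end{equation}
Put $\vartheta^0=0$. At an address step let $\vartheta^k=\vartheta^{k-1}+\chi_k\,\sgn(Z_k(\ell,\tilde G_k))\,e_k$, and at a sign step let $\vartheta^k=\vartheta^{k-1}$. By (b), at an address step
\[
 Z_k(\ell,\tilde G_{\vartheta^k})=Z_k(\ell,\tilde G_{\vartheta^{k-1}})+\chi_k|Z_k(\ell,\tilde G_k)| .
\]
The vector $\vartheta^{k-1}$ is $\F_{k-1}$-measurable. So by (a), the first term on the right has the same expectation as $Z_{k-1}(\ell,\tilde G_{\vartheta^{k-1}})$. Telescoping gives $\sum_k\E_\PP[\chi_k|Z_k(\ell,\tilde G_k)|]\leq C$. Since $\chi_k\neq\chi_{k-1}$ for at most one $k$, \eqref{eq:few} follows.

Now fix an address step $k$. Let $g=\Ns_{s_k}f-\Ns_{Mr_k}f$, so that $Dg=Z_k-Z_k'+o(1)$. Along a further subsequence, $\|f-\Ns_{Mr_k}f\|_2/(Mr_k)$ converges to a number $\Delta_k$, and $\sum_k\Delta_k^2\leq3L^2$ by \cref{lem:smooth}(b). Also $\|g\|_2\leq(\Delta_k+o(1))Mr_k$.

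Let $g'$ be the truncation of $g$ to $[-u^6r_k,u^6r_k]$, and let $g''=g-g'$. The function $Dg''$ is bounded by $C$, and it vanishes where $|g|\leq u^6r_k/2$. Since $M=u^9$, Chebyshev's inequality gives
\[
 \E|Dg''|\leq Cu^6\Delta_k^2+o(1).
\]
Let $\tilde h=h(\Ns_{s_k}\tilde G_k/r_k)$, so that $\|\tilde h-h_k\|_2=o(1)$. By~\eqref{eq:product}, \eqref{eq:chain} and $|h'|\leq1$, we have $r_k|D(H\tilde h)|\leq|H|\,|Z_k(\ell,\tilde G_k)|+o(1)$. Then~\eqref{eq:parts} gives
\[
 |\E[H\tilde h\,Dg']|\leq u^6\,\E\big[|H|\,|Z_k(\ell,\tilde G_k)|\big]+o(1).
\]
In the limit we obtain
\[
 \big|\E_\PP[Hh_k(Z_k-Z_k')]\big|\leq u^6\,\E_\PP\big[|H|\,|Z_k(\ell,\tilde G_k)|\big]+Cu^6\Delta_k^2 ,
\]
and this extends to every $\F_{k-1}$-measurable $H$ with $|H|\leq1$. Take $H$ to be $\chi_{k-1}$ times the sign of the conditional expectation in (d). Sum over $k$ and use~\eqref{eq:few}.

\smallskip
(e) Let $H$ be a Lipschitz function of all the variables, and fix $c\in\R$. For large $n$ the function $\psi+cH$ is $(1/r_{k^*+1})$-Lipschitz. By~\eqref{eq:quiet}, $\|\one_A-\psi-cH\|_2^2\geq\|\one_A-\psi\|_2^2-o(1)$. As $c$ is arbitrary, $\E_\PP[(\one_A-\psi)H]=0$.
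\end{proof}

\section{Proof of \cref{prop:main}}\label{sec:proof}

We work with the limiting process, and $O(\cdot)$ again hides absolute constants. We say that a statement holds \emph{on most of $X$} if the part of $X$ where it fails has $\PP$-probability $O(\eta)$. By~\eqref{eq:domination}, it is enough for this that the statement fails with $\QQ$-probability $O(\eta)$. The parameter $u$ is taken large in terms of $L,\eta,T,m_1,\dots,m_T$.

Call phase $t$ \emph{good} if $\pi_{k_t}(v_t)>1/2$ and $W_{0,v_t}\geq\kappa$, and \emph{bad} otherwise. The node $v_t$ and the goodness of phase $t$ are $\F_{k_t-1}$-measurable. Put
\[
 \bias_t=\E_\PP[\sigma_t\mid\F_{k_t-1}].
\]
The proposition follows from two claims.

\begin{claim}\label{claim:sharp}
With $\QQ$-probability at least $1-\eta^3$ we have $\pi_{k_t}(v_t)>1/2$ for all $t$.
\end{claim}

\begin{claim}\label{claim:bias}
There is $C_1$, depending only on $L$ and $\eta$, such that $\sum_{t\text{ good}}|\bias_t|\leq C_1$ on most of $X$.
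\end{claim}

\begin{proof}[Proof of \cref{prop:main}]
Let $T$ be so large that $C_1\leq\eta^2\sqrt T$. The event that $\pi_{k_t}(v_t)>1/2$ for all $t$, no $\Theta_v$ is an integer, and $\sum_t\sigma_t<a\sqrt T$, is open. It is disjoint from $X$ for every $n$, so its intersection with $X$ is $\PP$-null. By \cref{claim:sharp} and \cref{lem:Q}(a), it follows that
\begin{equation}\label{eq:large}
 \sum_t\sigma_t\geq a\sqrt T\qquad\text{on most of }X.
\end{equation}

Next we bound the contribution of the bad phases. Let
\[
 \nu=\frac1T\sum_{t}\frac{|\{v\in\TT_{t-1}:W_{0,v}<\kappa\}|}{N_{t-1}},
\]
which is $\F_0$-measurable. \cref{lem:fields}(iv) concerns open events, so it gives $\E_\PP[\one_X\nu]\leq\eta^4$. Hence $\nu\leq\eta^3$ on most of $X$. By \cref{lem:Q}(a), $\pi_k$ is a $\QQ$-martingale, so $\E_\QQ[\pi_{k_t}(v)\mid\F_0]=1/N_{t-1}$ for $v\in\TT_{t-1}$. Together with \cref{claim:sharp}, this gives
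\begin{equation}\label{eq:bad}
 \E_\QQ\big[\one\{\nu\leq\eta^3\}\cdot\#\{\text{bad phases}\}\big]\leq3\eta^3T .
\end{equation}
Under $\QQ$, the sign $\sigma_t$ is uniform given $\F_{k_t-1}$. By Chebyshev's inequality, $|\sum_{t\text{ bad}}\sigma_t|\leq\eta\sqrt T$ on most of $X$.

Using independent coins, we now define corrected signs $\sigma_t'$ under $\PP$. In a bad phase, $\sigma_t'$ is a fresh uniform sign. In a good phase $\sigma_t'=\sigma_t$, except that if $\sigma_t$ has the sign of $\bias_t$, we flip it with probability $|\bias_t|/(1+|\bias_t|)$. Then $\sigma_t'$ is uniform given $\F_{k_t-1}$ and the earlier coins. So $\sigma_1',\dots,\sigma_T'$ are independent uniform signs, and they are independent of $\F_0$.

By \cref{claim:bias} and Markov's inequality, there are at most $\eta\sqrt T$ flips on most of $X$. By~\eqref{eq:bad}, \eqref{eq:domination} and Chebyshev's inequality, $|\sum_{t\text{ bad}}\sigma_t'|\leq\eta\sqrt T$ on most of $X$. So by~\eqref{eq:large}, the event $\mathcal E=\{\sum_t\sigma_t'\geq(a-4\eta)\sqrt T\}$ holds on most of $X$. Since $X\seq A$ and $\psi$ is $\F_0$-measurable, \cref{lem:P}(e) gives
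\[
 \PP[X]\leq\PP[A\cap\mathcal E]+O(\eta)=\E_\PP[\psi\one_{\mathcal E}]+O(\eta)=\PP[A]\cdot\tail_T(a-4\eta)+O(\eta).
\]
Every sequence of values of $n$ has a subsequence to which this applies, and the proposition follows.
\end{proof}

\begin{proof}[Proof of \cref{claim:sharp}]
Fix a phase $t$, and let $\mathsf m_k$ and $\mathsf v_k$ be the mean and the variance of $\ell_t$ under $\pi_k$. At an address step of this phase, \eqref{eq:update} gives $\mathsf m_k-\mathsf m_{k-1}=\delta h_k\mathsf v_{k-1}/m_t$. Since $\pi_k$ is a $\QQ$-martingale,
\[
 \E_\QQ\mathsf v_k=\E_\QQ\mathsf v_{k-1}-\E_\QQ(\mathsf m_k-\mathsf m_{k-1})^2\leq\E_\QQ\mathsf v_{k-1}-\delta^2(\E_\QQ\mathsf v_{k-1})^2/C .
\]
As $q\delta^2=u$, the expected variance at the end of the phase is at most $Cu^{-1/2}$. An integer random variable of variance $\mathsf v$ differs from the integer nearest to its mean with probability at most $4\mathsf v$. Applying this to the first $t-1$ factors, we get $\E_\QQ[1-\pi_{k_t}(v_t)]\leq Cu^{-1/2}$ for every $t$. The claim follows for large $u$.
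\end{proof}

For \cref{claim:bias} we need two more claims. The first says that the address and the derivatives have almost no covariation. Call a random variable \emph{negligible} if its absolute value is at most $Cu^{-1/2}$ on $X$, outside an event of $\PP$-probability $Cu^{-1/2}$.

\begin{claim}\label{claim:cov}
Fix a leaf $\ell$ and $f\in\Phi$, and let $H_k$ be $\F_{k-1}$-measurable with $|H_k|\leq C$. Then the following sum over the address steps is negligible:
\[\delta\sum_kH_kh_k\big(Z_k(\ell,f)-Z_{k-1}(\ell,f)\big).\]
\end{claim}

The second is the $\ell_1$ estimate described in \cref{sec:overview}. Define
\[
 \Gamma_t=\sum_\ell\pi_{k_t}(\ell)\,\big|Z_{k_t}(\ell,F_{\ell|t-1})-Z_{k_t}(\ell,F_{\ell|t})\big| .
\]
This measures how fast the field of a leaf moves the part of the current block that lies outside the next block on its path. Let $K'=KL/\eta$ and $\bar w_k=\sum_\ell\pi_k(\ell)w_\ell$. The process $\bar w_k$ is a nonnegative $\QQ$-martingale, and $\bar w_0\leq K$ on $X$. By the maximal inequality,
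\begin{equation}\label{eq:wbar}
 L\bar w_k\leq K'\quad\text{for all $k$, on most of }X.
\end{equation}
Let $\ok_k$ be the indicator of the event $L\bar w_{k-1}\leq K'$, which is $\F_{k-1}$-measurable.

\begin{claim}\label{claim:gain}
On most of $X$ we have $\sum_t\Gamma_t=O(K'\ln(2/\eta))$.
\end{claim}

\begin{proof}[Proof of \cref{claim:bias}]
Let $t$ be good, and write $k=k_t$ and $v=v_t$. The factors $\gamma_c$ are $\F_0$-measurable, so \cref{lem:P}(c) gives
\[
 \E_\PP\Big[\sigma_t\avg_c\ \gamma_cZ_k(c,F_v)\ \Big|\ \F_{k-1}\Big]=0 .
\]
The measure $\pi_k$ is uniform on the leaves below $v$, and it gives them total mass more than $1/2$. Hence $|\avg_c\gamma_cZ_k(c,F_v)-W_{k,v}|\leq2\Gamma_t$. Since $W_{0,v}\geq\kappa$, we obtain
\[
 \kappa\,|\bias_t|\leq\big|\E_\PP[\sigma_tW_{0,v}\mid\F_{k-1}]\big|
 \leq2\,\E_\PP[\Gamma_t\mid\F_{k-1}]+\E_\PP\big[|W_{k,v}-W_{0,v}|\mid\F_{k-1}\big].
\]
By \cref{lem:fields}(iii), the sum over $t$ of the last terms has expectation at most $\eta$. So it is at most $1$ on most of $X$.

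By \cref{lem:P}(a), $0\leq\ok_{k_t}\Gamma_t\leq2K'$. Apply \cref{lem:mart} under $\PP$ to these variables, with $\lambda=1/(4K')$. Together with~\eqref{eq:wbar}, this shows that on most of $X$,
\[
 \sum_t\E_\PP[\Gamma_t\mid\F_{k_t-1}]\leq\frac32\sum_t\Gamma_t+4K'\ln(2/\eta).
\]
Now use \cref{claim:gain}, and recall that $K'$ depends only on $L$ and $\eta$.
\end{proof}

\begin{proof}[Proof of \cref{claim:cov}]
Put $U_k=H_kh_k(Z_k'-Z_{k-1})$ and $V_k=H_kh_k(Z_k-Z_k')$. Each statement below holds on $X$ outside an event of probability $O(u^{-1/2})$.

By \cref{lem:P}(a), $\sum_k(U_k^2+V_k^2)\leq Cu^{1/2}$. Apply \cref{lem:mart}, with $\lambda=1/C$, to $(U_k)$ under $\QQ$ and to $(V_k)$ under $\PP$. It shows that $\sum_kU_k$ and $\sum_kV_k$ each differ by at most $Cu^{1/2}$ from the corresponding sum of conditional expectations.

For $(U_k)$, that sum has absolute value at most $CTq/M=Cu^6$, by \cref{lem:Q}(b). For $(V_k)$ it has absolute value at most $Cu^{13/2}$, by \cref{lem:P}(d), Markov's inequality and the fact that $\chi_{k-1}=1$ on $X$. Multiply by $\delta=u^{-7}$.
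\end{proof}

\begin{proof}[Proof of \cref{claim:gain}]
For each leaf $\ell$ we build a vector $\theta^k(\ell)\in\{0,\pm1\}^{\TT_T}$ that collects the contributions counted by the $\Gamma_t$. Start from $\theta^0(\ell)=0$, and make no change at an address step. At the sign step $k=k_t$, consider the leaves below $\ell|t-1$ that are not below $\ell|t$. Set their entries to
\[
 \sgn\big(Z_k(\ell,F_{\ell|t-1})-Z_k(\ell,F_{\ell|t})\big).
\]
These sets of leaves are disjoint for different $t$, so the entries being set were zero. Define
\[
 Y_k(\ell)=Z_k(\ell,F_{\theta^k(\ell)}),\qquad\Pi_k=\sum_\ell\pi_k(\ell)Y_k(\ell).
\]
Every $F_\theta$ is $L$-Lipschitz, so $|\Pi_k|\leq L\bar w_k$ under $\PP$, by \cref{lem:P}(a).

Let $y_k(\ell)=Z_k(\ell,F_{\theta^{k-1}(\ell)})-Y_{k-1}(\ell)$ and $\dot\pi_k=\pi_k-\pi_{k-1}$. Put
\[
 \xi_k=\sum_\ell\pi_{k-1}(\ell)\,y_k(\ell),\qquad
 \zeta_k=\sum_\ell\dot\pi_k(\ell)\,Y_{k-1}(\ell),\qquad
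 \varrho_k=\sum_\ell\dot\pi_k(\ell)\,y_k(\ell).
\]
The $\xi_k$ are martingale differences under $\PP$, and the $\zeta_k$ are martingale differences under $\QQ$. At a sign step, $\zeta_k=\varrho_k=0$. On $X$, \cref{lem:P}(b) gives
\[
 \Pi_k-\Pi_{k-1}=
 \begin{cases}
 \xi_k+\Gamma_t&\text{if }k=k_t,\\
 \xi_k+\zeta_k+\varrho_k&\text{if $k$ is an address step.}
 \end{cases}
\]

To control the fluctuations of both martingales, we square. Let $E_k=(\Pi_k+4K')^2$ and $b_k=2(\Pi_{k-1}+4K')$. On the part of $X$ where~\eqref{eq:wbar} holds, we have $0\leq E_k\leq25K'^2$, $6K'\leq b_k\leq10K'$ and $|\xi_k|\leq2K'$. There, at the sign step $k=k_t$,
\[
 E_k-E_{k-1}=b_k(\xi_k+\Gamma_t)+(\xi_k+\Gamma_t)^2\geq b_k\xi_k+\xi_k^2+2K'\Gamma_t .
\]
At an address step,
\[
 E_k-E_{k-1}\geq(b_k\xi_k+\xi_k^2)+(b_k\zeta_k+\zeta_k^2)+R_k,
\]
where $R_k=b_k\varrho_k+2\xi_k\zeta_k+2\varrho_k(\xi_k+\zeta_k)$.

We check that $\sum_kR_k$ is negligible. By~\eqref{eq:update}, $\dot\pi_k(\ell)$ is $\delta h_k$ times a bounded $\F_{k-1}$-measurable quantity. Split according to the leaf $\ell$ and the value of $\theta^{k-1}(\ell)$, for which there are at most $C$ possibilities. Then $\sum_kb_k\varrho_k$ and $\sum_k\xi_k\zeta_k$ become sums of at most $C$ expressions of the form in \cref{claim:cov}, so they are negligible. For the remaining term,
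\[
 |\varrho_k(\xi_k+\zeta_k)|\leq C\delta\sum_\ell y_k(\ell)^2+C\delta^3 .
\]
By \cref{lem:P}(a), the sum of the right-hand side over the address steps has $\PP$-expectation at most $C\delta+CTq\delta^3\leq Cu^{-6}$. So this term is negligible too.

Finally, apply \cref{lem:mart} with $\lambda=1/(100K'^2)$ twice. The first application is under $\PP$, to the variables $\ok_kb_k\xi_k$, which are bounded by $20K'^2$. The second is under $\QQ$, to the variables $b_k\zeta_k$, which are bounded by $C\delta$. On most of $X$ we have $\ok_k=1$ and $\lambda b_k^2\leq1$ for all $k$. Hence, on most of $X$, each of the sums
\[
 \sum_k(b_k\xi_k+\xi_k^2)\qquad\text{and}\qquad\sum_k(b_k\zeta_k+\zeta_k^2)
\]
is at least $-100K'^2\ln(2/\eta)$. Adding up the increments of $E_k$, we conclude that for large $u$, on most of $X$,
\[
 2K'\sum_t\Gamma_t\leq25K'^2+200K'^2\ln(2/\eta)+1 . \qedhere
\]
\end{proof}

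\section{Concluding remarks and open problems}

\paragraph{The growth of the distortion.}
The bound on the overlap in \cref{thm:main} is sharp. However, the proof passes to a limit and uses rapidly growing parameters, so it gives no useful rate at which $L$ may grow with $n$.

\begin{problem}
Let $L_n$ be the least $L$ such that $\ov_L(A,B)\geq0.49$ for all $A,B\seq\HC_n$ of density $1/2$. We have shown that $L_n\to\infty$. Is $L_n\leq(\log n)^{O(1)}$?
\end{problem}

\paragraph{One-sided bounds.}
The Lipschitz constant of $\phi^{-1}$ enters only through \cref{lem:Q}, where it prevents the derivative from predicting the address. We do not know whether this assumption can be removed.

\begin{problem}
Is there a constant $L$ such that for every $B\seq\HC_n$ of density $1/2$, some $99\%$ of $\HC_{n-1}$ can be mapped into $B$ by an $L$-Lipschitz injection?
\end{problem}

\paragraph{Average stretch.}
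At a typical point, our argument finds large stretch only along the field of one leaf. The fraction of the coordinates involved may be very small, so an average over all edges need not detect it. For this reason \cref{cor:pointwise} gives no lower bound on the average stretch over edges, which is the quantity studied in \cite{BCS,BS}.

\begin{thebibliography}{McM98}

\bibitem[BCS16]{BCS}
I.~Benjamini, G.~Cohen and I.~Shinkar.
Bi-Lipschitz bijection between the Boolean cube and the Hamming ball.
\emph{Israel J. Math.} 212 (2016). arXiv:1310.2017.

\bibitem[BS19]{BS}
L.~Boczkowski and I.~Shinkar.
On mappings on the hypercube with small average stretch.
arXiv:1905.11350, 2019. Published in \emph{Combin. Probab. Comput.}

\bibitem[BK98]{BK98}
D.~Burago and B.~Kleiner.
Separated nets in Euclidean space and Jacobians of biLipschitz maps.
\emph{Geom. Funct. Anal.} 8 (1998), 273--282.

\bibitem[Eld13]{Eld13}
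R.~Eldan.
Thin shell implies spectral gap up to polylog via a stochastic localization scheme.
\emph{Geom. Funct. Anal.} 23 (2013), 532--569.

\bibitem[Gol]{Gol}
O.~Goldreich.
Comments on ``Bi-Lipschitz bijection between the Boolean cube and the Hamming ball'', with a note by I.~Shinkar dated June 2014.
\url{https://www.wisdom.weizmann.ac.il/~oded/MC/142.html}.

\bibitem[JS21]{JS21}
T.~Johnston and A.~Scott.
Lipschitz bijections between boolean functions.
\emph{Combin. Probab. Comput.} 30 (2021). arXiv:1812.09215.

\bibitem[KK26]{KK26}
M.~Karamanlis and C.~Kravaris.
Metric embeddings of cubes into dense subsets of cubes.
arXiv:2603.04644, 2026.

\bibitem[LV12]{LV12}
S.~Lovett and E.~Viola.
Bounded-depth circuits cannot sample good codes.
\emph{Comput. Complexity} 21 (2012), 245--266.

\bibitem[McM98]{McM98}
C.~T.~McMullen.
Lipschitz maps and nets in Euclidean space.
\emph{Geom. Funct. Anal.} 8 (1998), 304--314.

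\bibitem[McS34]{McS34}
E.~J.~McShane.
Extension of range of functions.
\emph{Bull. Amer. Math. Soc.} 40 (1934), 837--842.

\bibitem[O'D14]{OD14}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem[RS18]{RS18}
S.~Rao and I.~Shinkar.
On Lipschitz bijections between Boolean functions.
\emph{Combin. Probab. Comput.} 27 (2018). arXiv:1501.03016.

\end{thebibliography}

\end{document}
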